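\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfn}{\mathsf n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\Sg}{\Sigma}
\newcommand{\Omg}{\Omega}
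\newcommand{\kp}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dirac operators in curved strips, tubes and layers]{On the discrete
spectrum of Dirac operators with infinite mass boundary conditions in curved
strips, tubes and layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac operator with mass $m\ge0$ and infinite mass (MIT bag)
boundary conditions in a tubular neighbourhood of an unbounded curve in $\R^2$
or $\R^3$, or of an unbounded surface in $\R^3$. If the curvature vanishes at
infinity, we prove that there is an eigenvalue in the gap of the essential
spectrum unless the curve is a straight line or the surface is a plane. This
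holds for every mass and every admissible width. For planar strips it settles
the existence problem for relativistic quantum waveguides, where bound states
were known for large mass or small width. For layers we need no assumption on
the topology or on the integrability of the Gauss curvature. If the total Gauss
curvature exists and is not an integer multiple of $4\pi$, then there are
infinitely many eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet Laplacian in a bent, asymptotically straight strip has an
eigenvalue below its essential spectrum. This was discovered for thin strips
in~\cite{ES89}, and was extended in~\cite{GJ92,DE95} to strips and circular
tubes of any admissible width. For layers built over surfaces, bound states were
found in~\cite{DEK01,CEK04,LR12} when the Gauss curvature is integrable and some
further condition holds, such as non-positive total curvature, small width, or
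rotational symmetry. Accounts of the subject can be found in~\cite{EK15,K26}.

For relativistic particles, and for electrons in graphene, the Laplacian is
replaced by the Dirac operator. A hard wall is then modelled by the infinite
mass boundary condition, which in three dimensions is known as the MIT bag
condition. The operator is not semibounded, so bound states have to be sought in
a spectral gap. Curved strips with this boundary condition were introduced by
Borrelli, Briet, Krej\v{c}i\v{r}\'ik and Ourmi\`eres-Bonafos~\cite{BBKO22}. The
basic question about this model is whether every bend binds, as it does in the
non-relativistic case.

We now describe the setting. Let $\Sg\subset\R^d$, $d\in\{2,3\}$, be an
unbounded smooth curve or surface of codimension $q\in\{1,2\}$, and let
\[
  \Omg:=\{z\in\R^d\colon \dist(z,\Sg)<a\}.
\]
We assume that $\Omg$ does not overlap itself; see Hypothesis~\ref{hyp}. Thus
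$\Omg$ is a strip, a circular tube, or a layer. Its outer unit normal is denoted
by $n$. For $X\in\R^d$ put
\[
  \tau(X):=X_1+\ii X_2\quad(d=2),\qquad \tau(X):=\sigma\cdot X\quad(d=3),
\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Set
$T:=-\ii\sum_j\tau(e_j)\p_j$ and $T^\dagger:=-\ii\sum_j\tau(e_j)^*\p_j$. For
$m\ge0$ we consider the operator
\begin{equation}\label{eq:Op}
\begin{aligned}
  \D\begin{pmatrix}f\\ g\end{pmatrix}
  &:=\begin{pmatrix}m&T^\dagger\\ T&-m\end{pmatrix}
     \begin{pmatrix}f\\ g\end{pmatrix},\\
  \dom\D&:=\big\{(f,g)\colon f,g\in H^1(\Omg;\CC^{d-1}),\
  g=\ii\tau(n)f\text{ on }\p\Omg\big\}.
\end{aligned}
\end{equation}
Let $\phi:=\cos$ if $q=1$, and let $\phi$ be the Bessel function $J_0$ if $q=2$.
Denote the first positive zero of $\phi$ by $z_0$. The threshold energy is
\begin{equation}\label{eq:E}
  E:=\sqrt{m^2+k^2},\quad\text{where $k\in(0,z_0/a)$ solves}\quad
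  -\frac{\phi'(ka)}{\phi(ka)}=\frac{m+\sqrt{m^2+k^2}}{k}.
\end{equation}
The left-hand side of this equation increases from $0$ to $\infty$, and the
right-hand side is positive and non-increasing. Hence $k$ exists and is unique.
For example, $E=\frac{\pi}{4a}$ if $q=1$ and $m=0$.

For asymptotically straight strips it was shown in~\cite{BBKO22} that the
essential spectrum is $\R\setminus(-E,E)$. Eigenvalues in the gap were obtained
there for sufficiently large mass, where the operator is close to its
non-relativistic limit. Borrelli, Kerraoui and
Ourmi\`eres-Bonafos~\cite{BKO22} treated sufficiently thin strips by means of
the effective operator $-\frac{\mathrm d^2}{\mathrm ds^2}-\frac{\kp^2}{\pi^2}$,
where $\kp$ is the curvature. These results leave the case of general mass and
width open. For tubes and layers we know of no existence result for the
operator~\eqref{eq:Op} outside of asymptotic regimes. Zigzag boundary conditions
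behave differently, since for them the problem reduces to the Dirichlet
Laplacian~\cite{EH22}.

Our main result answers the question in all three geometries.

\begin{maintheorem}\label{thm:main}
Let $m\ge0$, let $\Sg$ and $a$ satisfy Hypothesis~\ref{hyp}, and assume that the
curvature of $\Sg$ (both principal curvatures, if $\Sg$ is a surface) tends to
zero at infinity. Let $\D$ and $E$ be as in~\eqref{eq:Op} and~\eqref{eq:E}.
\begin{itemize}
\item[(i)] One has $\sess(\D)\cap[-E,E]=\{-E,E\}$. If the curvature is compactly
supported, then $\D$ has at most finitely many eigenvalues in $(-E,E)$.
\item[(ii)] The operator $\D$ has an eigenvalue in $(-E,E)$ if and only if $\Sg$
is neither a straight line nor a plane.
\item[(iii)] Let $\Sg$ be a surface with Gauss curvature $K$. Assume that $\Sg$
has infinite topological type, or that $K\in L^1(\Sg)$ and
$\int_\Sg K\notin\{0,-4\pi,-8\pi,\dots\}$. Then $\D$ has infinitely many
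eigenvalues in $(-E,E)$.
\end{itemize}
\end{maintheorem}

Part of our proof is in the spirit of the method used by Holzmann, Lotoreichik and
Vogel~\cite{HLV26} for Lorentz-scalar $\delta$-shell interactions. They write
the quadratic form of the squared Dirac operator in parallel coordinates. They
then test it with the threshold state of the straight configuration, transported
along the curve and cut off at large distance. In our setting the form of $\D^2$
in parallel coordinates gives the gap in~(i). The trial state, however, leaves a
positive remainder of the order of $\int\kp^2$ in this form, because its lower
component has to rotate with the normal. A term of this kind is one reason for
the restriction on the coupling in~\cite{HLV26}.

Our trial state is similar, but we use only its upper component, which is real. It is
inserted into the form that arises from eliminating the lower component, and
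there the remainder is absent. Variational principles of this type go back
to~\cite{DES00}. For bounded planar domains they were developed
in~\cite{ABLO21,DMS26}, and we prove the version needed for unbounded domains in
Proposition~\ref{prop:comp}. On real functions the reduced form is that of a
Robin Laplacian (see~\cite{EM14} for Robin waveguides). For curves, the
perturbation argument of Goldstone and Jaffe~\cite{GJ92} then completes the
proof.

For surfaces the energy of the trial state is a positive multiple of the total
Gauss curvature, as in~\cite{DEK01,CEK04}. This quantity may be positive or
undefined. We show that, if there are only finitely many eigenvalues, then a
regularized total curvature exists, is at most $2\pi$, and belongs to $4\pi\Z$.
It is therefore non-positive. The first two properties follow from a theorem of
B\'erard and Castillon~\cite{BC14}. The third is a variant of White's
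theorem~\cite{W87} on surfaces with square integrable second fundamental form.
We need it under an $H^{-1}$-bound on the mean curvature, and we obtain it from
the intrinsic Dirac operator of the surface.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the geometric setting and the basic properties
of $\D$. In Section~\ref{sec:gap} we bound $\D^2$ from below. The reduction to a
scalar form is carried out in Section~\ref{sec:scalar}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:existence}. The result on
the total curvature is proved in Appendix~\ref{app}.

\subsection*{Notations}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product
(linear in the first entry) and the norm in $L^2(\Omg)$. A subscript indicates
integration over another set. The space $C_0^\infty(\overline\Omg)$ consists of
the smooth functions on $\overline\Omg$ with compact support. The letter $C$
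denotes positive constants that do not depend on the trial functions. For
$\Lambda>m$, the rank of the spectral projection of $\D$ for the interval
$(m,\Lambda)$ is denoted by $\cN(\Lambda)\in\{0,1,\dots,\infty\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric preliminaries}
For $x\in\Sg$ let $B_x$ be the open ball of radius $a$ around the origin in the
normal space of $\Sg$ at $x$. It is an interval if $q=1$ and a disk if $q=2$.
The following assumptions are in force in
Sections~\ref{sec:prelim}--\ref{sec:existence}.

\begin{hyp}\label{hyp}
The set $\Sg$ is a connected, non-compact, properly embedded $C^\infty$-curve in
$\R^2$ or $\R^3$, or such a surface in $\R^3$, without boundary. Its curvature,
respectively its principal curvatures, are bounded in modulus by a constant
smaller than $1/a$. The map $(x,y)\mapsto x+y$, where $x\in\Sg$ and
$y\in\overline{B_x}$, is injective.
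\end{hyp}

Under this hypothesis $\p\Omg$ is smooth, and $(x,y)$ are smooth parallel
coordinates on $\overline\Omg$. The distance to $\Sg$ is $r=|y|$, and $n=y/a$ on
$\p\Omg$. We say that the point $x+y$ lies \emph{over} $x$. The volume element is
$\varrho\dd y\dd x$, and the surface element of $\p\Omg$ carries the same factor
$\varrho$. For a curve with arc-length parametrization $\gamma$ and curvature
vector $\vec\kp=\gamma''$ one has
\begin{equation}\label{eq:rho1}
  \varrho=1-\vec\kp(s)\cdot y .
\end{equation}
A properly embedded surface has a unit normal field $\nu$. Writing $y=t\nu(x)$,
one has
\begin{equation}\label{eq:rho2}
  \varrho=(1-\kp_1t)(1-\kp_2t)=1-Ht+Kt^2,\qquad
  H:=\kp_1+\kp_2,\quad K:=\kp_1\kp_2,
\end{equation}
where $\kp_1,\kp_2$ are the principal curvatures. In both cases $\varrho$ lies
between two positive constants. The Laplacian of $r$ and the mean curvature
$H_{\p\Omg}=\dv n$ of the boundary are
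\begin{equation}\label{eq:Lap}
  \Delta r=\frac{q-1}{r}+\p_r\log\varrho\quad(r>0),\qquad
  H_{\p\Omg}=\frac{q-1}{a}+\p_r\log\varrho\big|_{r=a}.
\end{equation}
In particular, $H_{\p\Omg}$ is bounded. Integrating the trace and Friedrichs
inequalities for $B_x$ with respect to $x$, we get for $u\in H^1(\Omg)$ and
$\eps>0$
\begin{equation}\label{eq:trace}
  \|u\|_{\p\Omg}^2\le\eps\|\nabla u\|^2+C_\eps\|u\|^2,\qquad
  \|u\|^2\le C\big(\|\nabla u\|^2+\|u\|^2_{\p\Omg}\big).
\end{equation}
The same inequalities hold over any measurable part of $\Sg$.

The next proposition is the geometric input for layers. Its proof, which is
independent of the rest of the paper, is given in Appendix~\ref{app}.

\begin{prop}\label{prop:geo}
Let $\Sg\subset\R^3$ be a smooth, complete, connected, non-compact, oriented
surface with bounded principal curvatures. Assume that there are $b>\frac14$,
$C>0$ and a compact set $\Sg_0\subset\Sg$ such that
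\begin{equation}\label{eq:stab}
  b\int_\Sg H\varphi\psi\le\int_\Sg\big(|\nabla\varphi|^2+bK\varphi^2\big)
  +C\|\psi\|^2_{H^1(\Sg)}
\end{equation}
for all real $\varphi,\psi\in C_0^\infty(\Sg\setminus\Sg_0)$. Then $\Sg$ has
finite topological type. Moreover, there are a number
$\cK\in\{0,-4\pi,-8\pi,\dots\}$ and functions
$\varphi_j\in C_0^\infty(\Sg;[0,1])$, equal to $1$ on any given compact set for
large $j$, such that
\begin{equation}\label{eq:cutoff}
  \int_\Sg|\nabla\varphi_j|^2\to0\qquad\text{and}\qquad
  \int_\Sg K\varphi_j^2\to\cK .
\end{equation}
\end{prop}

\subsection{The Dirac operator with infinite mass boundary conditions}
Note that $\tau(X)^*\tau(X)=|X|^2$ for $X\in\R^d$. Hence the boundary condition
can also be written as $f=-\ii\tau(n)^*g$. Integration by parts gives
\begin{equation}\label{eq:Green}
  \langle T^\dagger g,h\rangle=\langle g,Th\rangle
  +\langle-\ii\tau(n)^*g,h\rangle_{\p\Omg},\qquad g,h\in H^1(\Omg;\CC^{d-1}).
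\end{equation}
We write $\D_0$ for the operator~\eqref{eq:Op} with $m=0$. We use two known facts
about its analogue on a \emph{bounded} smooth domain $\Omg'$. It is self-adjoint
(see~\cite{BFSV17} for $d=2$ and~\cite{ALTR17,OV18} for $d=3$), and every $u$ in
its domain satisfies
\begin{equation}\label{eq:bounded}
  \|\D_0u\|^2_{\Omg'}=\|\nabla u\|^2_{\Omg'}
  +\frac12\int_{\p\Omg'}H_{\p\Omg'}|u|^2;
\end{equation}
see~\cite[Proposition~14]{LO19} and~\cite[Theorem~1.5]{ALTR17}. For strips, items
(i)--(iii) below are essentially contained in~\cite{BBKO22}.

\begin{prop}\label{prop:basic}
The operator $\D$ has the following properties.
\begin{itemize}
\item[(i)] For all $u\in\dom\D$,
\begin{equation}\label{eq:square}
  \|\D u\|^2=\int_\Omg\big(|\nabla u|^2+m^2|u|^2\big)
  +\int_{\p\Omg}\Big(m+\frac{H_{\p\Omg}}2\Big)|u|^2 .
\end{equation}
\item[(ii)] $\D$ is self-adjoint.
\item[(iii)] $\D$ is antiunitarily equivalent to $-\D$.
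\item[(iv)] $\|h\|^2\le C\big(\|Th\|^2+\|h\|_{\p\Omg}^2\big)$ for all
$h\in H^1(\Omg;\CC^{d-1})$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\zeta\in C_0^\infty(\R^d)$ be real and equal to $1$ near the origin, and put
$\zeta_R:=\zeta(\cdot/R)$. Choose a bounded smooth open set $\Omg_R\subset\Omg$
that coincides with $\Omg$ in a neighbourhood of $\supp\zeta_R$.

(i) For $u=(f,g)\in\dom\D$, formula~\eqref{eq:Green} with $h=f$ gives
\begin{equation}\label{eq:bdry}
  \|u\|^2_{\p\Omg}=2\|f\|^2_{\p\Omg}
  =2\operatorname{Re}\big(\langle T^\dagger g,f\rangle-\langle g,Tf\rangle\big).
\end{equation}
Hence $\|\D u\|^2=\|\D_0u\|^2+m^2\|u\|^2+m\|u\|_{\p\Omg}^2$. Now
apply~\eqref{eq:bounded} to $\zeta_Ru$ in $\Omg_R$ and let $R\to\infty$,
using~\eqref{eq:trace}.

(ii) By~\eqref{eq:Green}, $\D$ is symmetric. By (i) and~\eqref{eq:trace}, its
graph norm is equivalent to the $H^1$-norm, so $\D$ is closed. Let
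$u\in\dom\D^*$. Multiplication by $\zeta_R$ maps the domain of the operator on
$\Omg_R$ into $\dom\D$. Therefore $\zeta_Ru$ lies in the domain of the adjoint of
the operator on $\Omg_R$. That operator is self-adjoint, so $\zeta_Ru\in\dom\D$.
Since $\zeta_Ru\to u$ in the graph norm of $\D^*$, we get $u\in\dom\D$.

(iii) Consider the charge conjugation $(f,g)\mapsto(\bar g,\bar f)$ for $d=2$,
and $(f,g)\mapsto(\sigma_2\bar g,-\sigma_2\bar f)$ for $d=3$. It preserves the
boundary condition and anticommutes with $\D$. For $d=3$ this follows from the
fact that $f\mapsto\sigma_2\bar f$ commutes with each $\ii\sigma_j$.

(iv) By~\eqref{eq:bdry}, $\|u\|_{\p\Omg}^2\le2\|\D_0u\|\|u\|$. Together
with~\eqref{eq:square} and~\eqref{eq:trace} this gives
\[
  \|u\|_{H^1}^2\le C\big(\|\nabla u\|^2+\|u\|^2_{\p\Omg}\big)
  \le C\big(\|\D_0u\|^2+\|\D_0u\|\|u\|\big).
\]
Thus $\|u\|_{H^1}\le C\|\D_0u\|$, and $\D_0$ is invertible. Let
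$(f,g):=\D_0^{-1}(h,0)$. Then $T^\dagger g=h$, and~\eqref{eq:Green} yields
\[
  \|h\|^2=\langle g,Th\rangle+\langle f,h\rangle_{\p\Omg}
  \le C\|h\|\big(\|Th\|+\|h\|_{\p\Omg}\big).\qedhere
\]
\end{proof}

The number $E$ enters through the following inequality on the cross-section.

\begin{lem}\label{lem:fibre}
Let $x\in\Sg$, and let $w=(f,g)\in H^1(B_x;\CC^{2d-2})$ satisfy
$g=\ii\tau(y/a)f$ on $\p B_x$. Then
\begin{equation}\label{eq:fibre}
  \int_{B_x}\big(|\nabla_yw|^2+m^2|w|^2\big)
  +\Big(m+\frac{q-1}{2a}\Big)\int_{\p B_x}|w|^2\ge E^2\int_{B_x}|w|^2 .
\end{equation}
\end{lem}

\begin{proof}
After constant unitary transformations of $f$ and $g$, the boundary condition
decouples into $d-1$ conditions for pairs of scalar functions. If $q=1$, they
read $g(\pm a)=\pm\ii f(\pm a)$. If $q=2$, they are the planar infinite mass
condition on the disk and its mirror image. So we may assume that $f$ and $g$ are
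scalar. The left-hand side of~\eqref{eq:fibre} is then $\|\D_\perp w\|^2_{B_x}$,
where $\D_\perp$ is the operator~\eqref{eq:Op} on the disk, or on $(-a,a)$ with
$T=T^\dagger=-\ii\p_t$. This operator is self-adjoint with compact resolvent, and
its spectrum is symmetric by charge conjugation. No non-zero constant satisfies
the boundary condition, so there is no eigenvalue in $[-m,m]$.

Suppose that $\lm\in(m,E)$ is an eigenvalue. Put $p:=\sqrt{\lm^2-m^2}<k$ and
$z:=pa<z_0$. Then $-\Delta_y f=p^2f$ and $g=Tf/(\lm+m)$. By separation of
variables, $(\lm+m)/p$ equals
\[
  \tan z\ \text{ or }\ -\cot z\quad(q=1),\qquad
  \frac{J_{l+1}(z)}{J_l(z)}\ \text{ for some }l\in\Z\quad(q=2).
\]
The quotients with $l<0$ and $-\cot z$ are negative. For $l\ge0$ we have
\[
  \frac{J_{l+1}(z)}{J_l(z)}=\sum_{i\ge1}\frac{2z}{j_{l,i}^2-z^2}
  \le\frac{J_1(z)}{J_0(z)},
\]
because the zeros $j_{l,i}$ of $J_l$ increase with $l$. In all cases
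$(\lm+m)/p\le-\phi'(z)/\phi(z)$. By the monotonicity of the two sides of the
equation in~\eqref{eq:E}, this contradicts $p<k$.
\end{proof}

\section{The gap in the essential spectrum}\label{sec:gap}

In this section we write~\eqref{eq:square} in parallel coordinates and deduce
upper bounds on the amount of spectrum in $(-E,E)$.

\begin{thm}\label{thm:gap}
If the curvature of $\Sg$ tends to zero at infinity, then
$\sess(\D)\cap(-E,E)=\varnothing$. If it is compactly supported, then the
spectral projection of $\D$ for $(-E,E)$ has finite rank. If it vanishes
identically, then $\sigma(\D)\cap(-E,E)=\varnothing$.
\end{thm}

\begin{proof}
Let $u\in\dom\D$ and $w:=\varrho^{1/2}u$. For almost every $x\in\Sg$, an
integration by parts in $y$ gives
\[
  \int_{B_x}|\nabla_yu|^2\varrho
  =\int_{B_x}\big(|\nabla_yw|^2-U|w|^2\big)
  -\frac12\int_{\p B_x}(\p_r\log\varrho)|w|^2,\qquad
  U:=-\frac{\Delta_y\varrho^{1/2}}{\varrho^{1/2}}.
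\]
By~\eqref{eq:rho1} and~\eqref{eq:rho2},
\begin{equation}\label{eq:U}
  U=\frac{|\vec\kp|^2}{4\varrho^2}\ \text{ for curves},\qquad
  U=\frac{(\kp_1-\kp_2)^2}{4\varrho^2}\ \text{ for surfaces}.
\end{equation}
In view of~\eqref{eq:Lap}, the above boundary term cancels the variable part of
the boundary term in~\eqref{eq:square}. We use $|\nabla u|\ge|\nabla_yu|$ and
Lemma~\ref{lem:fibre}. It follows that the contribution to~\eqref{eq:square} of
the points over any measurable subset of $\Sg$ is at least the integral of
$(E^2-U)|u|^2$ over the corresponding part of $\Omg$. This proves the last claim.

Now let $0<\lm\le E$, and assume that $U\le E^2-\lm^2$ over the complement of a
bounded smooth domain $\Sg_0\subset\Sg$. Let $\Omg_0$ be the part of $\Omg$ over
$\Sg_0$. Using~\eqref{eq:trace} over $\Sg_0$, we get
\[
  \|\D u\|^2-\lm^2\|u\|^2\ge\tfrac12\|\nabla u\|^2_{\Omg_0}-C\|u\|^2_{\Omg_0}.
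\]
Since $\Omg_0$ is a bounded Lipschitz domain, the right-hand side is non-negative
on a subspace of finite codimension. By the min-max principle, the spectral
projection of $\D^2$ for $[0,\lm^2)$ has finite rank. If the curvature tends to
zero, this applies to every $\lm<E$. If it is compactly supported, it applies to
$\lm=E$.
\end{proof}

\section{Reduction to a scalar quadratic form}\label{sec:scalar}

For $\lm>m$ we define the form
\[
  \frp_\lm[h]:=\frac{\|Th\|^2}{\lm+m}+\|h\|^2_{\p\Omg}-(\lm-m)\|h\|^2,\qquad
  h\in H^1(\Omg;\CC^{d-1}).
\]

\begin{prop}\label{prop:comp}
Let $\Lambda>m$. If $\frp_\Lambda$ is negative definite on a subspace of complex
dimension $N<\infty$, then $\cN(\Lambda)\ge N$.
\end{prop}

\begin{proof}
\emph{Step 1.} The form $\frp_\lm$ is semibounded, and we claim that it is
closable. Suppose that $h_j\to0$ and $Th_j\to G$ in $L^2(\Omg)$, and that
$h_j\to G_\p$ in $L^2(\p\Omg)$. By~\eqref{eq:Green},
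\[
  \langle g,G\rangle+\langle-\ii\tau(n)^*g,G_\p\rangle_{\p\Omg}=0\qquad
  \text{for all }g\in C_0^\infty(\overline\Omg;\CC^{d-1}).
\]
Hence $G=0$, and then $G_\p=0$, which proves the claim. Let $\sfP_\lm$ be the
self-adjoint operator associated with the closure of $\frp_\lm$.

If $(\D-\lm)(f,g)=(F,0)$, then $g=Tf/(\lm+m)$ and $T^\dagger g-(\lm-m)f=F$. By
\eqref{eq:Green} and the boundary condition,
$\frp_\lm[f,h]=\langle F,h\rangle$ for all $h\in H^1(\Omg;\CC^{d-1})$. Since this
space is a form core, we conclude that
\begin{equation}\label{eq:ran}
  (F,0)\in\ran(\D-\lm)\quad\Longrightarrow\quad F\in\ran\sfP_\lm .
\end{equation}

\emph{Step 2.} We may assume that $\cN(\Lambda)<\infty$. For $\lm\in(m,\Lambda)$
the range of $\D-\lm$ is then closed and has finite codimension
$\dim\ker(\D-\lm)$. By~\eqref{eq:ran}, $\ran\sfP_\lm$ contains a closed subspace
of at most this codimension. So $\ran\sfP_\lm$ is closed, and
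\begin{equation}\label{eq:ker}
  0\notin\sess(\sfP_\lm),\qquad\dim\ker\sfP_\lm\le\dim\ker(\D-\lm).
\end{equation}

\emph{Step 3.} Let $\mu_1(\lm)\le\mu_2(\lm)\le\dots$ be the min-max values of
$\frp_\lm$. For $m<\lm<\lm'$ we have
\[
  \frp_{\lm'}+(\lm'-m)\le\frp_\lm+(\lm-m)
  \le\frac{\lm'+m}{\lm+m}\big(\frp_{\lm'}+(\lm'-m)\big),
\]
so each $\mu_j$ is continuous. By Proposition~\ref{prop:basic}\,(iv),
$\mu_1(\lm)>0$ for $\lm$ close to $m$. By assumption, $\mu_N(\Lambda)<0$. Hence
each of $\mu_1,\dots,\mu_N$ has a zero in $(m,\Lambda)$.

If $\mu_j(\lm)=0$, then~\eqref{eq:ker} shows that $0$ lies strictly below the
essential spectrum of $\sfP_\lm$. Thus exactly $\dim\ker\sfP_\lm$ of the min-max
values vanish at $\lm$. Summing over these $\lm$ and using~\eqref{eq:ker} again,
we obtain $N\le\cN(\Lambda)$.
\end{proof}

We apply this at the threshold. Let $\chi(r)$ be the positive multiple of
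$\phi(kr)$ with $\int_{B_x}\chi^2=1$. This is the upper component of the
threshold state. It is a smooth function on $\overline\Omg$, and
by~\eqref{eq:E}
\begin{equation}\label{eq:chi}
  \chi''+\frac{q-1}{r}\chi'=-k^2\chi,\qquad\chi'(a)=-(E+m)\chi(a),\qquad
  \chi\chi'<0\ \text{ on }(0,a].
\end{equation}
For real $v\in C_0^\infty(\overline\Omg)$ we set
\begin{equation}\label{eq:Q}
  Q[v]:=\int_\Sg\int_{B_x}
  \Big(\chi^2|\nabla v|^2\varrho-\chi\chi'\,v^2\,\p_r\varrho\Big)\dd y\dd x,
\end{equation}
where $\nabla$ is the Euclidean gradient. Fix a unit vector $\xi\in\CC^{d-1}$.

\begin{lem}\label{lem:Q}
For real $v\in C_0^\infty(\overline\Omg)$ one has
$(E+m)\,\frp_E[\chi v\xi]=Q[v]$.
\end{lem}

\begin{proof}
Since $\nabla(\chi v)$ is a real vector,
$|T(\chi v\xi)|=|\tau(\nabla(\chi v))\xi|=|\nabla(\chi v)|$. We use
$|\nabla(\chi v)|^2=\chi^2|\nabla v|^2+\nabla\chi\cdot\nabla(\chi v^2)$ and
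integrate by parts. The boundary terms cancel by~\eqref{eq:chi}, and we get
\begin{align*}
  (E+m)\,\frp_E[\chi v\xi]
  &=\|\nabla(\chi v)\|^2+(E+m)\|\chi v\|^2_{\p\Omg}-k^2\|\chi v\|^2\\
  &=\int_\Omg\Big(\chi^2|\nabla v|^2-v^2\chi\,(\Delta\chi+k^2\chi)\Big).
\end{align*}
Finally, $\Delta\chi+k^2\chi=\chi'\p_r\log\varrho$ by~\eqref{eq:Lap}
and~\eqref{eq:chi}.
\end{proof}

\begin{cor}\label{cor:crit}
Let $v$ range over the real functions in $C_0^\infty(\overline\Omg)$.
\begin{itemize}
\item[(i)] If $\cN(E)=0$, then $Q[v]\ge0$ for all $v$.
\item[(ii)] If $\cN(E)<\infty$, then there is a compact set $\Sg_0\subset\Sg$
such that $Q[v]\ge0$ for all $v$ supported over $\Sg\setminus\Sg_0$.
\item[(iii)] If the curvature of $\Sg$ tends to zero at infinity, then
$\pm E\in\sess(\D)$.
\end{itemize}
\end{cor}

\begin{proof}
Item (i) follows from Lemma~\ref{lem:Q} and Proposition~\ref{prop:comp}.

If the conclusion of (ii) fails, we can choose inductively $v_1,v_2,\dots$ with
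disjoint supports and $Q[v_j]<0$. Then $\frp_E$ is negative definite on the
complex span of the functions $\chi v_j\xi$, so $\cN(E)=\infty$.

In the situation of (iii), $\Sg$ contains, outside any compact set, graphs of
slope at most $1$ over arbitrarily large intervals or disks. Hence there are real
$\varphi_j\in C_0^\infty(\Sg)$ with disjoint supports escaping to infinity such
that $\|\nabla\varphi_j\|_\Sg=o(\|\varphi_j\|_\Sg)$. Put
$h_j:=\chi\varphi_j\xi$. Since $\p_r\varrho\to0$ at infinity,
Lemma~\ref{lem:Q} gives $\frp_E[h_j]=o(\|h_j\|^2)$. For $\Lambda>E$ and large $j$
it follows that
\[
  \frp_\Lambda[h_j]\le\frp_E[h_j]-(\Lambda-E)\|h_j\|^2<0 .
\]
So $\cN(\Lambda)=\infty$, and by Theorem~\ref{thm:gap} the essential spectrum
meets $[E,\Lambda]$. Let $\Lambda\to E$ and use
Proposition~\ref{prop:basic}\,(iii).
\end{proof}

\section{Existence of eigenvalues in the gap}\label{sec:existence}

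We begin with strips and tubes. No decay of the curvature is needed at this
stage.

\begin{thm}\label{thm:curves}
If $\Sg$ is a curve in $\R^2$ or $\R^3$ other than a straight line, then
$\cN(E)\ge1$.
\end{thm}

\begin{proof}
Choose $\zeta\in C_0^\infty(\R)$ with $\zeta\ge0$, $\zeta=1$ near $0$, and
$\zeta\vec\kp\not\equiv0$. Put
\[
  \varphi_j(s):=\zeta(s/j),\qquad\psi(s,y):=\zeta(s)\,\vec\kp(s)\cdot y,\qquad
  v:=\varphi_j+\eps\psi,
\]
where $j$ is so large that $\varphi_j=1$ near $\supp\zeta$. By~\eqref{eq:rho1},
$\p_r\varrho=-\vec\kp\cdot y/r$ is odd in $y$. The odd part of $v^2$ is
$2\eps\psi$. The gradients of $\varphi_j$ and $\psi$ have disjoint supports, and
$|\nabla\varphi_j|=|\varphi_j'|/\varrho$. Therefore
\[
  Q[v]\le\frac Cj+\eps^2\int_\Omg\chi^2|\nabla\psi|^2
  +2\eps\int_\R\int_{B_{\gamma(s)}}
  \zeta\,\chi\chi'\,\frac{(\vec\kp\cdot y)^2}{r}\dd y\dd s .
\]
The last integral is negative by~\eqref{eq:chi}. We first take $\eps>0$ small and
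then $j$ large, and obtain $Q[v]<0$. The claim follows from
Corollary~\ref{cor:crit}\,(i).
\end{proof}

For layers, a bound on the curvature at infinity suffices.

\begin{thm}\label{thm:surfaces}
Let $\Sg$ be a surface with $a|\kp_1|,a|\kp_2|\le\frac12$ outside a compact set.
\begin{itemize}
\item[(i)] If $\cN(E)<\infty$, then $\Sg$ has finite topological type. If, in
addition, $K\in L^1(\Sg)$, then $\int_\Sg K\in\{0,-4\pi,-8\pi,\dots\}$.
\item[(ii)] If $\cN(E)=0$, then $\Sg$ is a plane.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: the trial functions.} We regard $\chi$ as an even function of
$t\in(-a,a)$, so that $\chi'\p_r\varrho=\chi'(t)(2Kt-H)$. As
in~\cite{DEK01,CEK04}, we take $v=\varphi+t\psi$ with real
$\varphi,\psi\in C_0^\infty(\Sg)$. By parity,
\[
  -\int_{-a}^a\chi\chi'v^2(2Kt-H)\dd t=cK\varphi^2-cH\varphi\psi+c'K\psi^2,
\]
where $c'$ is a constant and
\[
  c:=-2\int_{-a}^at\chi\chi'\dd t=1-2a\chi(a)^2 .
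\]
If $\p_1,\p_2$ are the derivatives in orthonormal principal directions, then
\[
  |\nabla v|^2
  =\psi^2+\sum_{i=1}^2\frac{(\p_i\varphi+t\p_i\psi)^2}{(1-\kp_it)^2}
  \le\frac{12}{11}\sum_{i=1}^2\frac{(\p_i\varphi)^2}{(1-\kp_it)^2}
  +C\big(\psi^2+|\nabla\psi|^2\big).
\]
Since $\chi^2$ decreases in $|t|$, we have $\int_{-a}^at^2\chi^2\dd t\le a^2/3$.
At points with $a|\kp_1|,a|\kp_2|\le\frac12$ it follows, again by parity, that
\[
  \int_{-a}^a\frac{\chi^2\varrho}{(1-\kp_1t)^2}\dd t
  =\int_{-a}^a\chi^2\Big(1+\frac{(\kp_1^2-K)t^2}{1-\kp_1^2t^2}\Big)\dd t
  \le\int_{-a}^a\chi^2\Big(1+\frac{2t^2}{3a^2}\Big)\dd t\le\frac{11}9 .
\]
The same holds with $\kp_2$ in place of $\kp_1$. Altogether,
\begin{equation}\label{eq:Qsurf}
  Q[\varphi+t\psi]\le
  \int_\Sg\big(G|\nabla\varphi|^2+cK\varphi^2-cH\varphi\psi\big)
  +C\|\psi\|^2_{H^1(\Sg)},
\end{equation}
where $G$ is a bounded function that equals $\frac43$ outside a compact set.

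\emph{Step 2: a lower bound on $c$.} Put $z:=ka$. By~\eqref{eq:E}, $\tan z\ge1$,
so $z\in[\frac\pi4,\frac\pi2)$. For fixed $\theta\in[0,1]$ the quotient
$\cos(\theta z)/\cos z$ is non-decreasing in $z$. Hence
\[
  \frac1{2a\chi(a)^2}=\int_0^1\frac{\cos^2(\theta z)}{\cos^2z}\dd\theta
  \ge2\int_0^1\cos^2\frac{\pi\theta}{4}\dd\theta=1+\frac2\pi .
\]
Thus $c\ge\frac2{\pi+2}$ for all $m\ge0$ and $a>0$, and
\[
  b:=\frac{3c}4\ge\frac3{2\pi+4}>\frac14 .
\]

\emph{Step 3: proof of (i).} Let $\cN(E)<\infty$. By
Corollary~\ref{cor:crit}\,(ii), the right-hand side of~\eqref{eq:Qsurf} is
non-negative if $\varphi$ and $\psi$ are supported outside a large compact set.
Multiplying by $\frac34$, we obtain~\eqref{eq:stab}. So
Proposition~\ref{prop:geo} applies. If $K\in L^1(\Sg)$, then $\cK=\int_\Sg K$ by
dominated convergence.

\emph{Step 4: proof of (ii).} Let $\cN(E)=0$. By Corollary~\ref{cor:crit}\,(i),
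the right-hand side of~\eqref{eq:Qsurf} is non-negative for all $\varphi,\psi$.
We insert the functions $\varphi_j$ from~\eqref{eq:cutoff} and let $j\to\infty$.
This gives
\[
  0\le c\cK-c\int_\Sg H\psi+C\|\psi\|^2_{H^1(\Sg)}\qquad
  \text{for all real }\psi\in C_0^\infty(\Sg).
\]
Since $\cK\le0$, the choice $\psi=0$ yields $\cK=0$. Replacing $\psi$ by
$\eps\psi$ and letting $\eps\to0^\pm$, we find that $H\equiv0$. Then
$K=-\kp_1^2\le0$, and Fatou's lemma gives $\int_\Sg\kp_1^2\le-\cK=0$. Hence $\Sg$
is a plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) follows from Theorem~\ref{thm:gap} and
Corollary~\ref{cor:crit}\,(iii). In particular, the spectrum in $(-E,E)$ is
discrete, and $\cN(E)$ is the number of eigenvalues in $(m,E)$, counted with
multiplicities. Item (ii) now follows from Theorems~\ref{thm:curves}
and~\ref{thm:surfaces}\,(ii) and from the last claim of Theorem~\ref{thm:gap}.
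Item (iii) follows from Theorem~\ref{thm:surfaces}\,(i).
\end{proof}

\begin{remark}
Non-compactness of the surface is essential. For a round sphere the potential
$U$ in~\eqref{eq:U} vanishes, and the proof of Theorem~\ref{thm:gap} shows that a
spherical shell has no spectrum in $(-E,E)$. For tubes we used that the upper
component of the threshold state of the disk is real. We make no claim about
other cross-sections.
\end{remark}

\begin{ex}
Let $\Sg$ be the graph of a smooth function $F\colon\R^2\to\R$ with bounded
Hessian, let $a$ be such that Hypothesis~\ref{hyp} holds, and let $m\ge0$. If
$F\not\equiv0$ is compactly supported, then the number of eigenvalues in the gap
is finite and non-zero. For $F=x_1^2+x_2^2$, $F=x_1x_2$ and
$F=\sqrt{1+|x|^2}$, the principal curvatures tend to zero at infinity, and the
total curvature is $2\pi$, $-2\pi$ and $(2-\sqrt2)\pi$, respectively. Each of
these three layers has infinitely many eigenvalues in the gap.
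\end{ex}

\appendix
\section{Proof of Proposition~\ref{prop:geo}}\label{app}

In this appendix, norms, inner products and integrals refer to $\Sg$ unless
indicated otherwise. An operator $-\Delta+P$ is called non-negative if
$\int(|\nabla\varphi|^2+P\varphi^2)\ge0$ for all real, compactly supported
Lipschitz functions $\varphi$. We use the following result.

\begin{thm}[{B\'erard and Castillon \cite[Theorem~1.1]{BC14}}]\label{thm:BC}
Let $\Sg$ be a complete, connected, non-compact Riemannian surface with Gauss
curvature $K$. Let $b>\frac14$, and let $W$ be locally integrable with integrable
positive part. Assume that $-\Delta+bK+W$ is non-negative. Then $\Sg$ is
conformally equivalent to a closed surface with finitely many points removed, and
the area of geodesic balls grows at most quadratically. Moreover,
$W\in L^1(\Sg)$ and
\[
  0\le2\pi b\,\mathrm e(\Sg)+\int_\Sg W,
\]
where $\mathrm e(\Sg)\le1$ is the Euler characteristic.
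\end{thm}

The proof has five steps. In Step~1 we construct $\cK$ and show that
$\cK\le2\pi$. In Steps~2--5 we show that $\cK\in4\pi\Z$.

\medskip\noindent\emph{Step 1: the total curvature.}
Choose smooth real functions $\zeta_0,\zeta_1$ with $\zeta_0^2+\zeta_1^2=1$ such
that $\zeta_0$ has compact support and $\zeta_1$ vanishes near $\Sg_0$. By the
IMS formula and~\eqref{eq:stab} with $\psi=0$,
\begin{equation}\label{eq:W}
  -\Delta+bK+W\ge0,\qquad
  W:=|\nabla\zeta_0|^2+|\nabla\zeta_1|^2-bK\zeta_0^2\in C_0^\infty(\Sg).
\end{equation}
By Theorem~\ref{thm:BC}, $\Sg$ has finite topological type and at most quadratic
area growth. Outside a compact set it consists of finitely many ends, each of
which has conformal coordinates $(s,\theta)\in(0,\infty)\times(\R/2\pi\Z)$. Let
$\zeta\in C_0^\infty(\R;[0,1])$ be equal to $1$ near $0$. Put
$\varphi_j:=\zeta(s/j)$ on the ends and $\varphi_j:=1$ elsewhere. By conformal
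invariance of the Dirichlet integral, $\|\nabla\varphi_j\|^2=O(1/j)$.

By~\cite[Theorem~1]{FS80}, the non-negativity in~\eqref{eq:W} implies that
$(-\Delta+bK+W)u=0$ has a smooth positive solution $u$. The vector field
$V:=\nabla\log u$ satisfies
\begin{equation}\label{eq:Riccati}
  bK+W=\dv V+|V|^2 .
\end{equation}
For every smooth vector field $X$ the operator $-\Delta+\dv X+|X|^2$ is
non-negative, since its form is $\|\nabla\varphi-\varphi X\|^2$. We use this
twice.

First, take $X=\delta V$ with $\frac1{4b}<\delta<1$. Then
\[
  \dv X+|X|^2=\delta bK+\delta W-\delta(1-\delta)|V|^2 ,
\]
and Theorem~\ref{thm:BC}, with $\delta b$ in place of $b$, shows that $V\in L^2$.
We define
\[
  \cK:=\frac1b\int\big(|V|^2-W\big).
\]
By~\eqref{eq:Riccati},
\[
  b\int K\varphi_j^2=\int\big(|V|^2-W\big)\varphi_j^2
  -2\int\varphi_j\,V\cdot\nabla\varphi_j\ \longrightarrow\ b\cK ,
\]
which proves~\eqref{eq:cutoff}.

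Second, take $X=(1-\varphi_j)V$. Then $\dv X+|X|^2=bK+W_j$, where
\[
  W_j:=W-\dv(\varphi_jV)-(2\varphi_j-\varphi_j^2)|V|^2
\]
has compact support and $\int W_j\to-b\cK$. Theorem~\ref{thm:BC} gives
\begin{equation}\label{eq:CV}
  \cK\le2\pi\,\mathrm e(\Sg)\le2\pi .
\end{equation}

\medskip\noindent\emph{Step 2: the mean curvature.}
Let $\psi\in C_0^\infty(\Sg)$ be real. We apply~\eqref{eq:stab} to
$\zeta_1\varphi_j$ and $\zeta_1\psi$. By~\eqref{eq:cutoff}, the integral on the
right-hand side stays bounded as $j\to\infty$. Since $H\zeta_0^2\in L^2$, we
obtain $\int H\psi\le C(1+\|\psi\|_{H^1}^2)$. Applying this to
$\pm\psi/\|\psi\|_{H^1}$, and then to real and imaginary parts, we get
\begin{equation}\label{eq:Hminus}
  \Big|\int H\psi\Big|\le C\|\psi\|_{H^1}\qquad
  \text{for all }\psi\in C_0^\infty(\Sg;\CC).
\end{equation}

\medskip\noindent\emph{Step 3: regularization of a constant spinor.}
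We recall the spin geometry of a surface in $\R^3$; see~\cite{F98}. Let
$\sfn:=\sigma\cdot\nu$. The spinor bundle of $\Sg$ is $\Sg\times\CC^2$. Its
connection and its Dirac operator are
\[
  \nabla^S_X:=\p_X+\tfrac12\sfn\,(\p_X\sfn),\qquad
  \sfS:=\sum_{i=1}^2\sfn\,(\sigma\cdot e_i)\nabla^S_{e_i},
\]
where $e_1,e_2$ now denotes a positive orthonormal tangent frame. The connection
form takes values in $\mathfrak{su}(2)$. The connection commutes with $\sfn$, and
its curvature is
$\frac14[\p_{e_1}\sfn,\p_{e_2}\sfn]=\frac\ii2K\sfn$. The operator $\sfS$ is
elliptic and formally self-adjoint. Compactly supported Lipschitz spinors satisfy
the Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{eq:Lich}
  \|\sfS\Psi\|^2=\|\nabla^S\Psi\|^2+\frac12\int K|\Psi|^2 .
\end{equation}

Let $\xi\in\CC^2$ be a constant unit spinor. In a principal frame,
$\nabla^S_{e_i}\xi=-\frac12\kp_i\sfn(\sigma\cdot e_i)\xi$. Hence $\nabla^S\xi$ is
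bounded and $\sfS\xi=\frac H2\xi$. For $\Psi\in C_0^\infty(\Sg;\CC^2)$ we
apply~\eqref{eq:Hminus} to the pointwise inner product of $\xi$ and $\Psi$.
Together with~\eqref{eq:Lich} and the boundedness of $K$, this gives
\[
  |\langle\xi,\sfS\Psi\rangle|=\tfrac12|\langle H\xi,\Psi\rangle|
  \le C\big(\|\nabla^S\Psi\|+\|\Psi\|\big)\le C\|(\sfS+\ii)\Psi\| .
\]
By the Riesz representation theorem there is $\xi_1\in L^2(\Sg;\CC^2)$ with
$\langle\xi,\sfS\Psi\rangle=\langle\xi_1,(\sfS+\ii)\Psi\rangle$ for all such
$\Psi$. Thus
\begin{equation}\label{eq:eta}
  \eta:=\xi-\xi_1\qquad\text{satisfies}\qquad\sfS\eta=-\ii\xi_1\in L^2 .
\end{equation}
Since $(\sfS-\ii)\eta=-\ii\xi$, elliptic regularity shows that $\eta$ is smooth.

\medskip\noindent\emph{Step 4: $\nabla^S\eta\in L^2$.}
We use a refined Kato inequality, in the spirit of~\cite{H86}. Let $\Psi$ be a
compactly supported Lipschitz spinor. At almost every point we may choose $e_1$
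parallel to $\nabla|\Psi|$. Then
$|\nabla|\Psi||\le|\nabla^S_{e_1}\Psi|\le|\nabla^S_{e_2}\Psi|+|\sfS\Psi|$. The
average of these two bounds gives
\[
  \big|\nabla|\Psi|\big|\le\tfrac1{\sqrt2}|\nabla^S\Psi|+\tfrac12|\sfS\Psi| .
\]
We combine~\eqref{eq:Lich} with~\eqref{eq:W}, applied to $|\Psi|$, and find
\[
  \|\nabla^S\Psi\|^2\le\|\sfS\Psi\|^2
  +\frac1{2b}\Big(\tfrac1{\sqrt2}\|\nabla^S\Psi\|+\tfrac12\|\sfS\Psi\|\Big)^2
  +\frac1{2b}\int W|\Psi|^2 .
\]
Since $\frac1{4b}<1$, it follows that
\begin{equation}\label{eq:coercive}
  \|\nabla^S\Psi\|^2\le C\Big(\|\sfS\Psi\|^2+\int|W||\Psi|^2\Big).
\end{equation}
Let $\ell$ be the geodesic distance from a fixed point, and put
$\omega_R:=\min\{1,(2-\ell/R)_+\}$ for $R\ge1$. The gradients $\nabla\omega_R$
are uniformly bounded in $L^\infty$. By the quadratic area growth they are also
uniformly bounded in $L^2$. Hence, by~\eqref{eq:eta},
\[
  \|\sfS(\omega_R\eta)\|\le\|\xi_1\|
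  +\big\||\nabla\omega_R|\,(1+|\xi_1|)\big\|\le C .
\]
We insert $\Psi=\omega_R\eta$ into~\eqref{eq:coercive} and let $R\to\infty$. As
$W$ has compact support, this gives $\nabla^S\eta\in L^2$.

\medskip\noindent\emph{Step 5: holonomy.}
Let $\Sg_s$ be the compact part of $\Sg$ obtained by cutting all ends at the
coordinate value $s$. By the previous steps,
$F:=|\nabla^S\eta|+|\xi_1|+|V|$ belongs to $L^2$. Since the coordinates on the
ends are conformal, the Cauchy--Schwarz inequality gives
\[
  \int_0^\infty\Big(\int_{\p\Sg_s}F\Big)^2\dd s\le C\|F\|^2<\infty .
\]
So there are $s_j\to\infty$ with $\int_{\p\Sg_{s_j}}F\to0$.
By~\eqref{eq:Riccati} and the divergence theorem,
\begin{equation}\label{eq:flux}
  \int_{\Sg_{s_j}}K\ \longrightarrow\ \cK .
\end{equation}

Let $\Gamma$ be a component of $\p\Sg_s$. Parallel transport around $\Gamma$ lies
in $SU(2)$ and commutes with $\sfn$. It therefore has the form
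$\exp(\ii\vartheta_\Gamma\sfn)$, where $e^{\ii\vartheta_\Gamma}$ is the holonomy
of the line bundle $\ker(\sfn-1)$. Writing a smooth spinor $\Psi$ in a parallel
frame along $\Gamma$, we obtain
\[
  |e^{\ii\vartheta_\Gamma}-1|\,\max_\Gamma|\Psi|\le\int_\Gamma|\nabla^S\Psi| .
\]
(An estimate of this kind underlies the magnetic Hardy inequality
of~\cite{LW99}.) If $\max_\Gamma|\eta|\ge\frac12$, we take $\Psi=\eta$. Otherwise
$|\xi_1|\ge\frac12$ on $\Gamma$, so that $|\nabla^S\xi|\le C|\xi_1|$ there, and we
take $\Psi=\xi$. In both cases
\[
  |e^{\ii\vartheta_\Gamma}-1|\le C\int_\Gamma F .
\]
The line bundle $\ker(\sfn-1)$ has curvature $\frac\ii2K$. By Stokes' theorem,
the product of the holonomies $e^{\ii\vartheta_\Gamma}$ over the components of
$\p\Sg_s$ equals $\exp\big(-\frac\ii2\int_{\Sg_s}K\big)$. The number of
components is fixed, so this product tends to $1$ along $s=s_j$.
By~\eqref{eq:flux}, $e^{-\ii\cK/2}=1$, that is, $\cK\in4\pi\Z$. Together
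with~\eqref{eq:CV} this shows that $\cK\in\{0,-4\pi,-8\pi,\dots\}$. \qed

\end{document}
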